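\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1.}\hspace{2mm}}
\newcommand{\pf}{\par\medskip\noindent{\it Proof}.\hspace{2mm}}
\newcommand{\epf}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\LARGE A cobordism proof of the rigidity of Hamiltonian\\[3pt]
loops with compact support}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
G. Lu proved that, on a geometrically bounded symplectic manifold satisfying
a semi-positivity condition, a compactly supported Hamiltonian loop sweeps
every cycle into a rationally null-homologous one. We give a short proof. The
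intersection points of the swept cycle with a test cycle are shown to bound a
compact one-dimensional space of holomorphic sections. No gluing theorem,
Gromov--Witten invariant or quantum homology is used, and Lu's finite
generation hypothesis is not needed.
\end{abstract}

\section{Introduction}

A loop $\phi=\{\phi_t\}$ of diffeomorphisms of a manifold $V$ sweeps a cycle
$\alpha$ into the cycle $(t,a)\mapsto\phi_t(\alpha(a))$, and so defines a map
$\partial_\phi:H_k(V,\Q)\to H_{k+1}(V,\Q)$. Using Gromov's holomorphic curves
[Gr] and an idea of Seidel [Se], Lalonde, McDuff and Polterovich [LMP] showed
that $\partial_\phi=0$ for Hamiltonian loops on a large class of closed
symplectic manifolds. From this they deduced the topological rigidity of such
loops.

Lu [Lu] constructed Gromov--Witten invariants of semi-positive geometrically
bounded manifolds, following [RT], and used the same techniques to extend this
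result to noncompact manifolds. His main theorem [Lu, Theorem 6.1] says that
$\partial_\phi=0$ for every loop in ${\rm Ham}^c(V,\omega)$ under three
assumptions: $(V^{2n},\omega)$ is geometrically bounded; every sphere
$v:S^2\to V$ satisfies
\begin{equation}\label{pos}
2-n\le c_1(v)<0\ \Longrightarrow\ \omega(v)\le0;
\end{equation}
and the group of spherical classes modulo $\ker\omega\cap\ker c_1$ is finitely
generated. In this paper we prove that theorem directly, and without the third
assumption (Theorem 4.1). Lu's invariants play no part, and we do not revisit
their construction.

The proofs in [LMP] and [Lu] count holomorphic sections of the fibration
$P_\phi\to S^2$ defined by $\phi$, in all homology classes. The counts are
assembled into an operator on quantum homology, and a gluing theorem gives a
composition rule which shows that this operator is invertible. McDuff [Mc]
treated all closed manifolds by means of virtual cycles and a degenerating
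family of fibrations. The closest work to ours is that of Abouzaid, McLean and
Smith [AMS, \S3], shortened by Bai and Xu [BX]. They dispense with quantum
homology and study two-pointed curves, in the class of a constant section, in a
degeneration of $S^2\times V$ to $P_\phi\cup P_{\phi^{-1}}$. Their result
concerns closed $V$, where it is stronger than ours, since it holds over $\Z$
and without (\ref{pos}). It requires virtual classes of spaces of nodal curves,
and the Kuranishi charts for these rest on gluing.

We borrow the degeneration from [Mc] and [AMS], but arrange that no nodal curve
occurs. Pull $P_\phi$ back to the family of conics $C_\eps=\{zw=\eps\}$ by the
map $(z,w)\mapsto z+\bar w$. For $\lambda$ in the unit disc, consider the
holomorphic sections over $C_{|\lambda|^2}$ which meet $\alpha$ over the point
$(\lambda,\bar\lambda)$ and a test cycle $\beta$ over $(\infty,0)$. If
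$\dim\alpha+\dim\beta=2n-1$, those in the trivial class form a one-manifold.
For $|\lambda|=1$ they are constant, and they correspond to the intersection
points of the swept cycle with $\beta$. The conic breaks only at $\lambda=0$,
where the whole circle of marked points has shrunk to the node. So breaking,
like bubbling, has codimension two, and generically neither happens. The
one-manifold is therefore compact and the intersection number is zero.
Moreover all these sections have the same area and stay in one compact set, so
the noncompactness of $V$ causes no difficulty with transversality.

The paper is arranged as follows. In \S2 we list the standard facts that we use
and construct the fibration over the conics. In \S3 we show that the space of
sections is a compact one-manifold. The theorem is deduced in \S4.

\section{Definitions and Lemmas}

\head{Definition 2.1}{\it A symplectic manifold $(V,\omega)$ without boundary
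is {\rm geometrically bounded} if it has an almost complex structure $J_V$ and
a complete metric $g$ of positive injectivity radius such that, for some
constant $C_0$, the sectional curvature is at most $C_0$, $|\omega|\le C_0$,
and $|\xi|^2\le C_0\,\omega(\xi,J_V\xi)$ for all $\xi\in TV$.}\medskip

Throughout, $(V,\omega)$ is geometrically bounded, has dimension $2n$ and
satisfies (\ref{pos}). As in [Lu, \S6], a loop in ${\rm Ham}^c(V,\omega)$ is
taken to be smooth, based at the identity, and generated by a compactly
supported function $H:\R/\Z\times V\to\R$. Our convention is
$\omega(\dot\phi_t\circ\phi_t^{-1},\cdot)=dH_t$.

Let $\hC=\C\cup\{\infty\}$. Besides linear elliptic theory and the Sard--Smale
theorem, we use three basic facts about holomorphic spheres.

\begin{description}
\item[(F1)] {\it Monotonicity} ([Sik, \S4.1 and Proposition 4.3.1]). Given
$C,r_0>0$ there are $r\in(0,r_0]$ and $\delta>0$ with the following property.
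Suppose that on a Riemannian ball $B(x,r_0)$ the sectional curvature is at most
$C$, the injectivity radius is at least $r_0$, and a closed two-form $\Omega$
satisfies $|\Omega|\le C$ and $|\xi|^2\le C\,\Omega(\xi,J\xi)$. Then a
$J$-holomorphic sphere which passes through $x$ and leaves $B(x,r)$ has
$\Omega$-area at least $\delta$ in $B(x,r)$.

\item[(F2)] {\it Simple spheres} ([McSa, \S\S2.4--2.5]). A nonconstant
$J$-holomorphic sphere is a branched cover of a simple one. If $u_1,\dots,u_m$
are simple and have distinct images, then for each $i$ there is a dense set of
$\zeta\in\hC$ such that $du_i(\zeta)\ne0$ and $u_i(\zeta)$ has no other
preimage under $u_1,\dots,u_m$.

\item[(F3)] {\it Gromov compactness} ([McSa, Chapter 5]). Let $J$ be tamed by a
symplectic form. A sequence of nonconstant $J$-holomorphic spheres with two
marked points, of bounded area and contained in a compact set, has a
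subsequence converging to a stable map of genus zero. The homology class is
preserved, and the images of the spheres and of the marked points converge. If
the limit has one component, the convergence is $C^\infty$ after
reparametrization.
\end{description}

Consider the family of conics
$$S=\{(\eps,z,w)\in\C\times\hC\times\hC\mid zw=\eps\},$$
where the equation means $z_1w_1=\eps z_0w_0$ for $z=z_1/z_0$, $w=w_1/w_0$. It
is a smooth complex surface. Let $\sigma$ be the restriction to $S$ of the
product K\"ahler form, and write $j$ for the complex structures of $S$ and
$\hC$. The fibre $C_\eps$ over $\eps\ne0$ is a sphere, while $C_0$ is the union
of the spheres $L=\{w=0\}$ and $L'=\{z=0\}$. Since $z$ and $w$ are never both
infinite on $S$, the map
$$f:S\to\hC,\qquad f=z+\bar w,$$
is smooth. For real $\eps>0$ it satisfies
\begin{equation}\label{big}
|f|=|z|+\eps/|z|\ge2\sqrt\eps\qquad\text{on }C_\eps.
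\end{equation}
For $|\lambda|\le1$ we mark two distinct points of $C_{|\lambda|^2}$:
$$p_\lambda=(|\lambda|^2,\lambda,\bar\lambda),\qquad
q_\lambda=(|\lambda|^2,\infty,0).$$
Thus $f(p_\lambda)=2\lambda$, $f(q_\lambda)=\infty$, and $p_0$ is the node of
$C_0$. For $\lambda\ne0$ the map
$\gamma_\lambda(\zeta)=(|\lambda|^2,\lambda\zeta,\bar\lambda/\zeta)$
parametrizes $C_{|\lambda|^2}$ and sends $1,\infty$ to $p_\lambda,q_\lambda$.

The bundle $P_\phi\to\hC$ is obtained from $\C\times V$ and
$(\hC\setminus\{0\})\times V$ by the identification
\begin{equation}\label{clutch}
(re^{2\pi{\rm i}t},x)_+=(re^{2\pi{\rm i}t},\phi_t(x))_-.
\end{equation}
Let $\pi:X=f^*P_\phi\to S$ be its pull-back. We write points of $X$ as
$(s,x)_+$ if $f(s)\ne\infty$ and as $(s,x)_-$ if $f(s)\ne0$. Put
$T^v=\ker d\pi$, and for a sphere $u$ in $X$ let $c(u)$ be the Chern number of
the symplectic vector bundle $u^*T^v$.

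Fix a compact set $K\subset V$ whose interior contains the projection of the
support of $H$. Every set $K'\supset K$ is invariant under the loop and defines
a subbundle $X_{K'}$ with fibre $K'$. Also
$X\setminus X_K=S\times(V\setminus K)$. The next lemma is the usual coupling
construction (cf.\ [Se], [Lu, \S6]).

\head{Lemma 2.2}{\it There are a closed two-form $\Omega$ and an almost complex
structure $J_0$ on $X$, and a number $\kappa>0$, such that:
\begin{description}
\item[(i)] $\Omega$ restricts to $\omega$ on the fibres, and $\pi$ is
$J_0$-holomorphic;
\item[(ii)] $\Omega=\kappa\sigma\oplus\omega$ and $J_0=j\oplus J_V$ outside
$X_K$, and also over $\{|f|\ge1\}$ in the chart $(\ ,\ )_-$;
\item[(iii)] $\Omega$ tames $J_0$ over $\{|\eps|\le2\}$.
\end{description}}

\pf Under (\ref{clutch}), the form $\omega$ of the minus chart becomes
$\omega-d((H_t\circ\phi_t)\,dt)$ in the plus chart. Choose a smooth function
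$\rho(r)$ equal to $0$ near $0$ and to $1$ for $r\ge1/2$. Then
$\omega-d(\rho(r)(H_t\circ\phi_t)\,dt)$ extends to a closed form on $P_\phi$.
Let $\tau$ be its pull-back to $X$. It equals $\omega$ on both regions in (ii).

The product structures of these two regions extend to neighbourhoods of their
closures and agree on the overlap. Since the tame complex structures on a
symplectic vector space form a contractible manifold, $T^v$ has an
$\omega$-tame complex structure equal to $J_V$ on both regions. Extend it to
$J_0$ by lifting $j$ to the $\tau$-orthogonal complement of $T^v$, and put
$\Omega=\tau+\kappa\pi^*\sigma$. Then (i) and (ii) hold. For $v$ vertical and
$h$ horizontal,
$$\Omega(v+h,J_0(v+h))=\omega(v,J_0v)+\tau(h,J_0h)+\kappa|d\pi(h)|^2.$$
The middle term vanishes outside $X_K$, and $X_K$ is compact over
$\{|\eps|\le2\}$. So (iii) holds for large $\kappa$.\epf

Let $0<|\lambda|\le1$. By (\ref{big}), a map $u:\hC\to X$ with
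$\pi\circ u=\gamma_\lambda$ has the form $u=(\gamma_\lambda,\bar u)_-$. We call
$u$ a {\it section in the trivial class} if $\bar u:\hC\to V$ is
null-homotopic. It is then homotopic to $(\gamma_1,x)_-$ for a point $x\in V$,
and hence
\begin{equation}\label{area}
c(u)=0,\qquad\int u^*\Omega=E:=\kappa\int_{C_1}\sigma.
\end{equation}
Give $X$ a metric which, outside $X_K$, is the product of $g$ and the K\"ahler
metric of $S$.

\head{Lemma 2.3}{\it There are $\eta_0>0$ and a compact set $K_1\supset K$ with
the following property. If $\|J-J_0\|_{C^0}<\eta_0$, then $\Omega$ tames $J$
over $\{|\eps|\le2\}$, and every $J$-holomorphic sphere over $\{|\eps|\le1\}$
which has area $E$ and meets $X_K$ lies in $X_{K_1}$.}

\pf The bounds in (F1) hold for $J_0$ over $\{|\eps|\le2\}$, with some $C$ and
$r_0$. This follows from compactness near $X_K$ and from Definition 2.1
elsewhere. With $2C$ in place of $C$, they hold for all $J$ sufficiently
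$C^0$-close to $J_0$. Shrink $r_0$ so that the $r_0$-balls centred over
$\{|\eps|\le1\}$ lie over $\{|\eps|\le2\}$. A sphere of diameter greater than
$2rN$ passes through the centres of $N$ disjoint $r$-balls and leaves each of
them, so its area is at least $N\delta$. Hence the spheres in question have
diameter at most some $R$ independent of $J$. Take for $K_1$ the closed
$R$-neighbourhood of $K$, which is compact because $g$ is complete.\epf

Fix a compact submanifold $W\subset V$ of codimension zero which contains $K_1$
in its interior $W^\circ$. Its boundary may be empty.

\section{Transversality and Compactness}

We perturb $J_0$ only on the relatively compact open set
$$U=X_{W^\circ}\cap\{|\eps|<1/2\},$$
and we keep $\pi$ holomorphic. For a small $J_0$-antilinear map $Y:TX\to T^v$,
the structure $J=(1+Y)J_0(1+Y)^{-1}$ satisfies $d\pi\circ J=j\circ d\pi$. The
derivative of $Y\mapsto J$ at $0$ is $Y\mapsto2YJ_0$. So for small $Y$ the
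derivative is, at each point, an isomorphism onto the space of $J$-antilinear
maps $TX\to T^v$.

We use a variant of Floer's space of smooth perturbations [F]. Choose smooth
sections $Y_1,Y_2,\dots$ of the above kind with compact support in $U$, whose
span is $C^0$-dense among all such sections, and scale them so that
$\|Y_l\|_{C^l}\le1$. For $y$ in a small open ball $\mathcal Y$ about
$0\in\ell^1$, the sum $Y=\sum y_lY_l$ defines a smooth structure $J_y$. It
equals $J_0$ outside $U$, and Lemma 2.3 applies to it.

One lemma covers all the transversality we need. An {\it incidence problem}
consists of a finite-dimensional manifold $T$ and, for $i=1,\dots,m$, of
\begin{itemize}
\item an integer $k_i$ and a set $Z_i\subset\{0,1,\infty\}$;
\item holomorphic maps $\gamma_{i,\theta}:\hC\to S$, and points
$x_{i,\zeta}(\theta)\in X$ over $\gamma_{i,\theta}(\zeta)$ for $\zeta\in Z_i$,
all depending smoothly on $\theta\in T$.
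\end{itemize}
A {\it solution} is a tuple $(\theta,u_1,\dots,u_m)$, where the $u_i$ are
simple $J_y$-holomorphic spheres in $U$ with distinct images and
\begin{equation}\label{inc}
\pi\circ u_i=\gamma_{i,\theta},\qquad c(u_i)=k_i,\qquad
u_i(\zeta)=x_{i,\zeta}(\theta)\quad(\zeta\in Z_i).
\end{equation}
A sphere is {\it vertical} if it lies in a fibre of $\pi$.

\head{Lemma 3.1}{\it For $y$ in a residual subset of $\mathcal Y$, the
solutions of a given incidence problem are cut out transversally and form a
manifold of dimension
\begin{equation}\label{dim}
d=\dim T+\sum_{i=1}^m\bigl(2n+2k_i-2n|Z_i|\bigr).
\end{equation}
If there is a solution in which $u_i$ is vertical, then $d\ge6-2|Z_i|$.}

\pf This is the standard argument of [McSa, Chapter 3]. Fix $p>2$. The tuples
$(\theta,u_1,\dots,u_m)$, with $u_i$ maps of class $W^{1,p}$ into $U$
satisfying (\ref{inc}), form a separable Banach manifold. Since $\pi$ and
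$\gamma_{i,\theta}$ are holomorphic, $\bar\partial_{J_y}u_i$ is an $L^p$ form
of type $(0,1)$ with values in $u_i^*T^v$. At a solution, the linearization of
these forms in $(u_1,\dots,u_m,y)$ is
$$(\xi_1,\dots,\xi_m,\dot y)\longmapsto
\bigl(D_i\xi_i+\tfrac12\dot J\circ du_i\circ j\bigr)_{i=1,\dots,m}.$$
Here $\dot J$ is the variation of $J_y$, and $D_i$ is a real Cauchy--Riemann
operator on $u_i^*T^v$, restricted to sections vanishing on $Z_i$. By
Riemann--Roch, $D_i$ has index $2n+2k_i-2n|Z_i|$. In particular the
linearization has closed image.

Let $(\eta_1,\dots,\eta_m)$ in the dual of $L^p$ annihilate this image. By
elliptic regularity $\eta_i$ is smooth away from $Z_i$. If $\eta_i\ne0$, then
$\eta_i(\zeta)\ne0$ at some point $\zeta\notin Z_i$ of the dense set in (F2).
As $du_i(\zeta)$ is complex linear and injective, there is a $J_y$-antilinear
map $\dot J:TX\to T^v$ with $\dot J\circ du_i\circ j=\eta_i$ at $\zeta$. Cut
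$\dot J$ off near $u_i(\zeta)$. Then only a small neighbourhood of $\zeta$
contributes to the pairing with $(\eta_1,\dots,\eta_m)$, and the pairing is
positive. It stays positive when $\dot J$ is $C^0$-approximated by a variation
coming from $\ell^1$, a contradiction.

So the linearization is onto, and the solutions for all $y$ form a Banach
manifold. Its projection to $\mathcal Y$ is Fredholm of index $d$, and the
Sard--Smale theorem gives the first claim. A vertical $u_i$ may be composed
with any M\"obius transformation fixing the points of $Z_i$. This gives
$6-2|Z_i|$ independent tangent vectors to the space of solutions.\epf

Now let $0\le k\le2n-1$, and fix smooth maps
$$\alpha:A\to V,\qquad\beta:(B,\partial B)\to(W,\partial W).$$
Here $A$ is a closed oriented $k$-manifold with $\alpha(A)\subset K$, and $B$
is a compact oriented manifold of dimension $2n-k-1$. We assume that $\beta$ is
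transverse to the swept cycle $\alpha_\phi(t,a)=\phi_t(\alpha(a))$, which also
lies in $K$. Then
$$\Delta=\{(t,a,b)\mid\phi_t(\alpha(a))=\beta(b)\}$$
is finite, and its signed count is the intersection number
$\alpha_\phi\cdot\beta$.

The incidence problems that appear below form a countable list which does not
depend on $y$. {\it Fix $J=J_y$ such that Lemma 3.1 holds for all of them.}

\head{Lemma 3.2}{\it Every vertical $J$-holomorphic sphere $v$ in $U$ which
lies over a conic $C_\eps$ with $0\le\eps<1/2$ has $c(v)\ge0$.}

\pf By (F2) we may assume that $v$ is simple. These conics are covered by the
manifolds $L$, $L'$ and $\bigcup_{0<\eps<1/2}C_\eps$, of dimension at most $3$.
Apply Lemma 3.1 with $T$ one of these, $m=1$, $Z_1=\emptyset$ and
$\gamma_{1,\theta}\equiv\theta$. It gives $3+2n+2c(v)\ge6$, so $c(v)\ge2-n$.
Since $\omega(v)>0$, (\ref{pos}) implies $c(v)\ge0$.\epf

For $a\in A$, $b\in B$ and $|\lambda|\le1$ put
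$$a_\lambda=(p_\lambda,\alpha(a))_+,\qquad b_\lambda=(q_\lambda,\beta(b))_-.$$
Let $\M$ be the space of all $(\lambda,a,b,u)$ such that $0<|\lambda|\le1$ and
$u$ is a $J$-holomorphic section in the trivial class with
\begin{equation}\label{moduli}
\pi\circ u=\gamma_\lambda,\qquad u(1)=a_\lambda,\qquad u(\infty)=b_\lambda.
\end{equation}
By (\ref{area}) and Lemma 2.3, every such $u$ lies in $X_{K_1}$. In particular
$b$ stays in the compact subset $\beta^{-1}(K_1)$ of the interior $B^\circ$.

\head{Proposition 3.3}{\it $\M$ is an oriented one-manifold with boundary
$\Delta$, and the signed count of its boundary is
$\pm\,\alpha_\phi\cdot\beta$.}

\pf The part of $\M$ with $|\lambda|^2<1/2$ is open in the solution space of an
incidence problem with $T=\{0<|\lambda|^2<1/2\}\times A\times B^\circ$, $m=1$,
$k_1=0$ and $Z_1=\{1,\infty\}$. So it is cut out transversally, and its
dimension is $(2n+1)+2n-4n=1$.

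Let $|\lambda|^2\ge1/2$ and write $\lambda=|\lambda|e^{2\pi{\rm i}t}$. By
(\ref{big}) and Lemma 2.2(ii), $J=j\oplus J_V$ over $C_{|\lambda|^2}$. Thus
$\bar u$ is $J_V$-holomorphic and null-homotopic, hence equal to a constant
$x$. By (\ref{clutch}), the point conditions in (\ref{moduli}) become
\begin{equation}\label{const}
x=\phi_t(\alpha(a)),\qquad x=\beta(b).
\end{equation}
So this part of $\M$ is $\Delta\times[2^{-1/2},1]$. At a constant section, the
linearized Cauchy--Riemann operator is the standard $\bar\partial$ on maps
$\hC\to T_xV$. It is onto, with kernel $T_xV$. The linearized problem therefore
reduces to that of (\ref{const}), which is transverse by the choice of $\beta$.

The determinant lines of real Cauchy--Riemann operators on $\hC$ have canonical
orientations, which vary continuously and are the complex ones for complex
linear operators [McSa, proof of Theorem 3.1.6]. Together with the orientations
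of $\C$, $A$, $B$ and $T^v$, they orient $\M$. At a constant section the kernel
$T_xV$ receives its symplectic orientation. Hence the boundary signs are those
of the equations (\ref{const}). These are the intersection signs, up to a
factor $\pm1$ depending only on $k$ and $n$.\epf

In the next proof, the passage from a stable map to a tree of simple curves is
the usual one for semi-positive manifolds (cf.\ [RT], [McSa, Chapter 6]).

\head{Proposition 3.4}{\it $\M$ is compact.}

\pf Take a sequence in $\M$. By (F3), after passing to a subsequence, the
parameters converge to some $(\lambda,a,b)$ with $b\in B^\circ$, and the
sections converge to a stable map $\hat u:\Sigma\to X_{K_1}$. This map lies
over $C_\eps$, where $\eps=|\lambda|^2$. It has total Chern number
$c(\hat u)=0$, and it sends the marked points to $a_\lambda$ and $b_\lambda$.

The coordinates $z$ and $w$ both have total degree one on $\Sigma$. So each
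irreducible component of $C_\eps$ is covered by exactly one component of
$\Sigma$, and with degree one. We regard these components as sections: $u$ over
$C_\eps$ if $\lambda\ne0$, and $u,u'$ over $L,L'$ if $\lambda=0$. All other
components are vertical, and we call the nonconstant ones {\it bubbles}.

It suffices to show that $\lambda\ne0$ and that there are no bubbles. Indeed,
the marked points lie in different fibres, so stability then excludes constant
components as well. The sections then converge in $C^\infty$ to an element of
$\M$, since their parametrizations are fixed by their projections to $S$.

If $\eps\ge1/2$, the $V$-component of $\hat u$ is $J_V$-holomorphic of area
zero, and there are no bubbles. So let $\eps<1/2$, in which case $\hat u$ lies
in $U$. Suppose that $\lambda=0$ or that there is a bubble.

\smallskip\noindent{\it Step 1: a tree of simple curves.} For $s\in C_\eps$,
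the part of $\Sigma$ over $s$ is connected. For each of its connected pieces
meets a section, and when there are two sections the components joining them
lie over the node. Hence its image $F_s$ is either a point or a connected
finite union of the simple spheres underlying the bubbles over $s$.

A {\it chain} from $x\in F_s$ to a nonempty set $G\subset F_s$ is a shortest
sequence
$$x=x_0,\ v_1,\ x_1,\ \dots,\ v_l,\ x_l\in G\qquad(l\ge0),$$
in which $v_i$ is one of these simple spheres and passes through $x_{i-1}$ and
$x_i$. By minimality the $x_i$ are distinct, the $v_i$ have distinct images,
and no $v_i$ lies in $G$.

We form a graph whose vertices are curves and points of $X$, and in which each
edge joins a curve to a point on it. A chain is a path in this graph. Start
with the section or sections, and make the following additions.
\begin{description}
\item[(a)] Join $u$ to $u(q_\lambda)$, and add a chain from $b_\lambda$ to
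$u(q_\lambda)$.
\item[(b)] If $\lambda\ne0$, join $u$ to $u(p_\lambda)$, and add a chain from
$a_\lambda$ to $u(p_\lambda)$.
\item[(c)] If $\lambda=0$, join $u'$ to $u$ through a chain from $u'(p_0)$ to
$u(p_0)$. Let $G$ be the union of its points and spheres, and add a chain from
$a_0$ to $G$. If the last point of the new chain is not a vertex of the old
one, join it to one sphere of the old chain on which it lies.
\item[(d)] If $\lambda\ne0$ and no vertical sphere has been used so far, then
some bubble passes through a point $u(s)$. Join its underlying simple sphere to
$u(s)$. If $s\ne p_\lambda,q_\lambda$, then $u(s)$ is a new vertex, and we join
it to $u$.
\end{description}
The result is a tree. If it has $m$ curves and $h$ points, it has $m+h-1$
edges. The curves are simple and have distinct images. Each has at most three
edges, and these lead to distinct points. So the $i$-th curve can be
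parametrized so that its edges correspond to a set $Z_i\subset\{0,1,\infty\}$.
The Chern numbers $k_i$ of the curves satisfy $\sum k_i\le c(\hat u)=0$ by
Lemma 3.2, because we have only discarded vertical components and
multiplicities.

\smallskip\noindent{\it Step 2: the dimension count.} The tree is a solution of
an incidence problem. The manifold $T$ of this problem records:
\begin{itemize}
\item the parameter $\lambda$ if it is nonzero, and the point $s$ if (d)
created a new vertex; let $e\in\{0,2,4\}$ be the number of these real
parameters;
\item the pair $(a,b)\in A\times B^\circ$, which determines the two vertices
$a_\lambda$ and $b_\lambda$;
\item the other $h-2$ points, each moving freely in its fibre.
\end{itemize}
The maps $\gamma_{i,\theta}$ are constant for the vertical spheres. For the
sections they are given by the coordinates $z$ on $L$ and $w$ on $L'$ if $e=0$,
by $\gamma_\lambda$ if $e=2$, and by the parametrization taking $0,1,\infty$ to
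$s,p_\lambda,q_\lambda$ if $e=4$. The problem is determined by the labelled
tree and the integers $k_i$, so only countably many problems arise. By
(\ref{dim}),
$$d=e+(2n-1)+2n(h-2)+2nm+2\sum k_i-2n(m+h-1)=e-1+2\sum k_i\le e-1.$$

If $\lambda=0$, then $d\le-1$, so there is no solution. If $\lambda\ne0$ and
(d) was not used, then $d\le1$; but some vertical sphere has $|Z_i|=2$, so
$d\ge2$ by Lemma 3.1. If (d) was used, then $d\le3$; but the vertical sphere
has $|Z_i|=1$, so $d\ge4$. Each case is a contradiction.\epf

\section{Rigidity of Hamiltonian Loops with Compact Support}

\head{Theorem 4.1}{\it Let $(V,\omega)$ be a geometrically bounded symplectic
manifold of dimension $2n$ which satisfies {\rm(\ref{pos})}. Then
$\partial_\phi:H_k(V,\Q)\to H_{k+1}(V,\Q)$ is zero for every loop $\phi$ in
${\rm Ham}^c(V,\omega)$ and every $k$.}

\pf We may assume that $0\le k\le2n-1$. We use Thom's theorem that the rational
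homology of a CW pair is spanned by images of fundamental classes of compact
oriented manifolds with boundary ([Th]; see [CF, \S15] for pairs). So it is
enough to treat a class represented by a smooth map $\alpha:A\to V$ of a closed
oriented $k$-manifold.

Choose the set $K$ of \S2 so that it contains $\alpha(A)$, and let $W$ be as at
the end of \S2. By Thom's theorem again, $H_{2n-k-1}(W,\partial W;\Q)$ is
spanned by smooth maps $\beta:(B,\partial B)\to(W,\partial W)$, which we may
take transverse to $\alpha_\phi$. The boundary of a compact oriented
one-manifold has signed count zero. Hence Propositions 3.3 and 3.4 give
$\alpha_\phi\cdot\beta=0$ for each such $\beta$. By Lefschetz duality,
$[\alpha_\phi]$ vanishes in $H_{k+1}(W,\Q)$. Therefore
$\partial_\phi[\alpha]=0$ in $H_{k+1}(V,\Q)$.\epf

Part (i) of the following corollary is Lu's equivalent form of the theorem
[Lu, Theorem 6.4]. Part (ii) is the step by which [LMP, \S2] passes from the
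theorem to rigidity.

\head{Corollary 4.2}{\it Under the same assumptions:
\begin{description}
\item[(i)] the inclusion of a fibre induces an injection
$H_*(V,\Q)\to H_*(P_\phi,\Q)$;
\item[(ii)] if $\psi$ is a loop of symplectomorphisms of any symplectic form
$\omega'$ on $V$, and $\psi$ is homotopic to $\phi$ in ${\rm Diff}(V)$, then
the flux of $\psi$ vanishes in $H^1(V,\R)$.
\end{description}}

\pf By the Wang sequence, the kernel of the map in (i) is the image of
$\partial_\phi$. In (ii), the value of the flux on a class $x\in H_1(V,\Q)$ is
$\langle[\omega'],\partial_\psi x\rangle$, and
$\partial_\psi=\partial_\phi=0$.\epf

\head{Remark 4.3}Each hypothesis of Theorem 4.1 has one role. The Hamiltonian
provides the closed form $\Omega$, and with it an area bound as $\lambda\to0$.
Geometric boundedness confines the curves in Lemma 2.3. Condition (\ref{pos})
excludes bubbles of negative Chern number in Lemma 3.2.

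\end{document}
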